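\documentclass[onecolumn,amsmath,amssymb,11pt]{revtex4}
\usepackage{bm}
\begin{document}

\title{Thermodynamics of modified holographic dark energy without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizon thermodynamics of modified holographic dark energy with an $(N+1)$-dimensional bulk has been worked out for homogeneous and isotropic universes. For $N=4$ the generalized second law was established only far below the crossover scale. We remove both restrictions for the flat-bulk DGP brane that realizes $N=4$. On apparent horizons with no symmetry we prove an exact unified first law and a pointwise Clausius relation. Under standard energy conditions the entropy of an expanding horizon increases, whatever the crossover scale, and the generalized second law holds whenever the matter, at its redshifted temperature, is not colder than the horizon. We also prove a converse. Any smooth entropy determined by the geometry of the horizon sections which obeys this Clausius relation near a Friedmann universe is a combination of volume, area and total mean curvature, even if the field equations are nonlocal. The entropy of the model therefore extends beyond spherical horizons in this way if and only if there are one or two extra dimensions.
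\end{abstract}

\maketitle

\section{Introduction}

The late acceleration of the universe \cite{SN} is attributed either to dark energy or to a change of gravity at large distances. Holographic models draw on both ideas. They require that a region contain no more energy than a black hole of the same size, which ties the dark energy density to an infrared length \cite{CKN}. In the modified model of Gong and Li \cite{GL}, the black hole lives in $N+1$ dimensions and the length is the Hubble radius. The resulting Friedmann equation is that of Dvali and Turner \cite{DT}. It describes the self-accelerating DGP brane \cite{DGP,Deffayet} for $N=4$ and $\Lambda$CDM for $N=5$.

Thermodynamics provides a test of such models, since gravitational field equations can be read as a Clausius relation \cite{Jacobson}. Starting from Hayward's unified first law \cite{Hayward}, Cai and Cao obtained the entropy of the apparent horizon of a Friedmann--Robertson--Walker (FRW) brane \cite{CaiCao}. Sheykhi, Wang and Cai treated DGP branes and identified the correction to the area law with a horizon area in the bulk \cite{SWC}, and the second law for these branes was studied in Ref.~\cite{SW}. Li and Zhang \cite{LZ} applied the method to the modified holographic model. With matter and horizon at a common temperature, they found that the generalized second law holds for $N\geq5$. For $N=4$ they established it far below the crossover scale and concluded that it can fail in the opposite regime. More recently, arbitrary Friedmann functions and unequal temperatures have been covered \cite{Cruz}.

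All these cosmological results concern FRW universes. There the horizon has a single degree of freedom, so the Clausius relation can be integrated for any Friedmann equation and places no condition on $N$. Laws for dynamical horizons without symmetry are known in Einstein gravity \cite{DH}, and the entropy of stationary DGP black holes has been derived \cite{Kanai}. To our knowledge, exact first and second laws for a DGP horizon that is neither symmetric nor stationary have not been given.

In this paper we obtain such laws and show that they do restrict $N$. We first recall the model and settle the homogeneous case. We then construct apparent horizons on a general brane in a flat bulk, and derive the unified first law and the generalized second law on them. After that we determine all entropies compatible with the Clausius relation on these horizons, which leaves only $N=4$ and $N=5$. The last section discusses the results and their limits.

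\section{The Modified Holographic Model}

The dark energy density of Ref.~\cite{GL} is
\begin{equation}
\rho_d=\frac{d(N-1)\Omega_{N-1}}{16\pi G_N}H^{5-N}\equiv\frac{3}{8\pi G}\,m^{N-3}H^{5-N},
\end{equation}
where $d>0$, and $1/m$ is the crossover scale up to a numerical factor. We allow any real $N>3$. A spatially flat expanding universe obeys
\begin{equation}
H^2-m^{N-3}H^{5-N}=\frac{8\pi G}{3}\rho_m .\label{fried}
\end{equation}
Its apparent horizon has radius $r_A=1/H$ and area $A=4\pi r_A^2$. The two results of Ref.~\cite{LZ} are the horizon entropy
\begin{equation}
S=\frac{\pi r_A^2}{G}+\frac{N-5}{N-1}\,\frac{\pi m^{N-3}}{G}\,r_A^{N-1}\label{SFRW}
\end{equation}
and, for matter at the horizon temperature $T_h>0$, the rate
\begin{equation}
T_h(\dot S+\dot S_m)=\frac12A(\rho_m+p_m)\dot r_A=\frac{2\pi GAr_A^2(\rho_m+p_m)^2}{1+\frac12(N-5)(m/H)^{N-3}} .\label{rateFRW}
\end{equation}

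The sign of the denominator is fixed by an elementary observation. If $\rho_m\geq0$, Equation (\ref{fried}) gives $H\geq m$, and so
\begin{equation}
1+\tfrac12(N-5)(m/H)^{N-3}\geq\min\left\{1,\tfrac12(N-3)\right\}>0 .\label{fbound}
\end{equation}
The rate (\ref{rateFRW}) is thus nonnegative for every $N>3$. The regime in which it would be negative for $N=4$ contains no solution with $\rho_m\geq0$.

To go beyond FRW universes we need covariant equations. Let $\Sigma$ be a smooth timelike hypersurface, the brane, in the flat space
\begin{equation}
ds^2=-2\,dU\,dV+d\bm X\cdot d\bm X,\qquad \bm X\in\mathbb R^3 .\label{bulk}
\end{equation}
Let $n$ be its unit normal, $g_{ab}$ its metric and $K(Y,Y')=Y'\cdot D_Yn$ its extrinsic curvature, where $D$ is the bulk derivative. The DGP equation for the matter stress tensor is \cite{DGP,Deffayet}
\begin{equation}
8\pi G\,T_{ab}=G_{ab}+\Lambda g_{ab}-\lambda\,(K_{ab}-Kg_{ab}).\label{field}
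\end{equation}
The Bianchi and Codazzi identities give $\nabla^aT_{ab}=0$, and the Gauss equation is
\begin{equation}
R_{abcd}=K_{ac}K_{bd}-K_{ad}K_{bc}.\label{gauss}
\end{equation}

A flat FRW universe with $\dot a>0$ has the standard embedding \cite{embed}
\begin{equation}
U=a(t),\qquad \bm X=a(t)\,\bm x,\qquad V=\frac12a(t)|\bm x|^2+\int^t\frac{dt'}{2\dot a(t')} .\label{emb}
\end{equation}
In terms of the null vector $q=\partial_U+\bm x\cdot\partial_{\bm X}+\frac12|\bm x|^2\partial_V$ one finds
\begin{equation}
\partial_t=\dot a\,q+\frac{\partial_V}{2\dot a},\qquad n=\dot a\,q-\frac{\partial_V}{2\dot a},\qquad K^i{}_j=H\delta^i_j,\qquad K^t{}_t=H+\frac{\dot H}{H}.\label{KFRW}
\end{equation}
Equation (\ref{field}) then gives $8\pi G\rho_m=3H^2-3\lambda H-\Lambda$. Hence $N=4$ corresponds to $(\lambda,\Lambda)=(m,0)$ and $N=5$ to $(\lambda,\Lambda)=(0,3m^2)$, while $\lambda<0$ is the normal DGP branch. We treat all these cases together, and from now on $\Sigma$ is not assumed to have any symmetry.

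\section{The First Law of Thermodynamics}

We first need a horizon. Choose a constant future-directed null vector $k$ in the bulk, and coordinates (\ref{bulk}) with $k=\partial_U$. Consider the set
\begin{equation}
n\cdot k=0,\label{hor}
\end{equation}
on which the bulk light rays parallel to $k$ graze the brane. At a point of this set let $e_1,e_2$ be any orthonormal vectors tangent to $\Sigma$ and orthogonal to $k$. Since $G_{kk}=\sum_AR(e_A,k,e_A,k)$, Equations (\ref{field}) and (\ref{gauss}) give
\begin{equation}
8\pi G\,T_{kk}=(K_{11}+K_{22}-\lambda)K_{kk}-K_{1k}^2-K_{2k}^2 .\label{kkgen}
\end{equation}
We assume the strict null energy condition $T_{kk}>0$ on the set (\ref{hor}). It implies $K_{kk}\neq0$, which is all that the following construction uses.

On $\Sigma$ the differential of $n\cdot k$ is $K(\cdot,k)$. Since $dV(k)=0$, $dV\neq0$ and $K_{kk}\neq0$, the functions $n\cdot k$ and $V$ have independent differentials. The set (\ref{hor}) is therefore a smooth hypersurface of $\Sigma$, foliated by the two-dimensional leaves $\mathcal L_V$ of constant $V$. A tangent plane of a leaf is orthogonal to $k$ and does not contain $k$, so it is spacelike. Taking $e_1,e_2$ tangent to the leaf, we have
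\begin{equation}
K_{Ak}=0 .\label{KAk}
\end{equation}
The constant vector $k$ is a null normal of the leaf within $\Sigma$, so the expansion along it vanishes. Thus every leaf is a marginal surface of the brane.

The projection $(U,V,\bm X)\mapsto\bm X$ preserves the metric of $\mathcal L_V$. By an \emph{apparent horizon} we mean a connected part of the set (\ref{hor}) swept out by compact leaves, each of which projects one-to-one onto a closed surface $\sigma_V\subset\mathbb R^3$. Let $A$ be the area of $\sigma_V$ and $\mathcal V$ the volume it encloses. Let $\hat n$ be its outward normal and $b_{AB}$ its second fundamental form, with trace $h$ and determinant $\mathcal K$. By Equation (\ref{hor}), $n$ has no $\partial_V$ component, so
\begin{equation}
n=\hat n+w\,k,\qquad w=-n\cdot\partial_V .\label{nw}
\end{equation}
This fixes the orientation of $n$, to which the sign of $\lambda$ refers. Differentiating along the leaf gives
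\begin{equation}
K_{AB}=b_{AB}.\label{KAB}
\end{equation}

Let $l$ be the other null normal of the leaf within $\Sigma$, with $k\cdot l=-1$, and put $\kappa=K_{kl}$. The vector
\begin{equation}
Z=l+\zeta k,\qquad \zeta=-\kappa/K_{kk},\label{Z}
\end{equation}
satisfies $K(Z,k)=0$ and $dV(Z)=1$, so it carries each leaf into the next. From $n\cdot Z=0$ and Equation (\ref{nw}) we get $\hat n\cdot Z=w$. Hence $w$ is the outward speed of $\sigma_V$. With a prime for $d/dV$, the classical variation formulas \cite{Reilly} read
\begin{equation}
\mathcal V'=\oint w\,dA,\qquad A'=\oint hw\,dA,\qquad \Big(\oint h\,dA\Big)'=2\oint\mathcal K w\,dA .\label{var}
\end{equation}

For the embedding (\ref{emb}), Equation (\ref{hor}) becomes $|\bm X|=1/H$, the usual apparent horizon. On it
\begin{equation}
w=\dot a,\qquad -k\cdot\partial_t=\frac1{\dot a},\qquad \dot V=\frac{\dot r_A}{\dot a},\qquad \kappa=-\frac1{r_A}\Big(1-\frac{\dot r_A}{2}\Big).\label{dict}
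\end{equation}
The last expression is the surface gravity used in Refs.~\cite{CaiCao,LZ}. We take $\kappa=K_{kl}$ as the surface gravity in general.

We now evaluate two components of the field equation. In the frame $(k,l,e_A)$, Equations (\ref{KAk}) and (\ref{KAB}) give
\begin{equation}
K=h-2\kappa,\qquad K_{kc}K^c{}_l=-K_{kk}K_{ll}-\kappa^2,\qquad K_{ab}K^{ab}=h^2-2\mathcal K+2K_{kk}K_{ll}+2\kappa^2 .
\end{equation}
With $R_{ab}=KK_{ab}-K_{ac}K^c{}_b$ it follows that $G_{kl}=R_{kl}+\frac12R=\mathcal K-h\kappa$. Therefore
\begin{eqnarray}
8\pi G\,T_{kk}&=&(h-\lambda)K_{kk},\label{kk}\\
8\pi G\,T_{kl}&=&\mathcal K-\lambda h-\Lambda-(h-\lambda)\kappa .\label{kl}
\end{eqnarray}

Hayward's work density \cite{Hayward} is minus one half of the trace of $T_{ab}$ on the normal plane, so $W=T_{kl}$. His energy supply is $\Psi_a=T_a{}^b\vartheta_b+W\vartheta_a$, where in spherical symmetry $\vartheta$ is the differential of the areal radius $|\bm X|$. In general we take $\vartheta$ to be $\hat n\cdot d\bm X$ restricted to $\Sigma$. Equation (\ref{nw}) gives $\vartheta_a=-wk_a$. The heat supplied by matter per unit area and unit $V$ is then
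\begin{equation}
\mathcal Q=\langle\Psi,Z\rangle=-w\zeta\,T_{kk}=\kappa w\,\frac{T_{kk}}{K_{kk}} .\label{heat}
\end{equation}
None of $\kappa$, $W$ and $\mathcal Q$ involves the couplings $G$, $\lambda$ or $\Lambda$ in its definition.

Define the entropy and the energy of a leaf by
\begin{equation}
S=\frac{A-\lambda\mathcal V}{4G},\qquad E=\frac1{8\pi G}\Big(\frac12\oint h\,dA-\lambda A-\Lambda\mathcal V\Big).\label{SE}
\end{equation}
The first term of $E$ is familiar from the study of collapsing null shells \cite{Gibbons}. If $\sigma_V$ is displaced along $\hat n$ by a small amount $\psi$, the entropy changes by
\begin{equation}
\delta S=\oint\phi\,\psi\,dA,\label{phi}
\end{equation}
with $\phi=(h-\lambda)/4G$. So $\phi w$ is the entropy gained per unit area and unit $V$. By Equation (\ref{heat}), Equation (\ref{kk}) can be written as
\begin{equation}
2\pi T_{kk}=\phi\,K_{kk},\qquad\text{and hence}\qquad \mathcal Q=\frac{\kappa}{2\pi}\,\phi w .\label{clausius}
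\end{equation}
The second form is the Clausius relation for each element of the horizon. The two forms are equivalent wherever $\kappa w\neq0$, and we use the name for both. Finally, we multiply Equation (\ref{kl}) by $w/8\pi G$, integrate over the leaf and use Equation (\ref{var}). The result is
\begin{equation}
E'=\oint(\mathcal Q+Ww)\,dA=\oint\Big(\frac{\kappa}{2\pi}\,\phi+W\Big)w\,dA .\label{first}
\end{equation}

We have obtained our first result. \emph{On every apparent horizon of every solution of Equation (\ref{field}) in a flat bulk with $T_{kk}>0$, the entropy and energy (\ref{SE}) satisfy the pointwise Clausius relation (\ref{clausius}) and the unified first law (\ref{first}) exactly.} No entropy production term is needed. In an FRW universe $E=\rho_m\mathcal V$, the law reads $dE=(\kappa/2\pi)dS+Wd\mathcal V$, and $S$ reduces to Equation (\ref{SFRW}) for $N=4$ and $N=5$.

\section{The Generalized Second Law of Thermodynamics}

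For $N=4$ the denominator in Equation (\ref{rateFRW}) equals $(h-\lambda)/h$. The second law thus turns on the sign of $h-\lambda$, and there is now no Friedmann equation to fix it. By Equation (\ref{kk}), however, $h-\lambda$ and $K_{kk}$ have the same sign and never vanish. Since the horizon is connected, it suffices to find this sign at one point.

If $\lambda\leq0$, we take the point of $\sigma_V$ farthest from the origin, where $h>0\geq\lambda$.

For $N=4$, suppose that at one point of the horizon some observer $u$ on the brane measures $\rho_m=T_{uu}\geq0$ and $\rho_d>0$. According to Equation (\ref{field}), $8\pi G\rho_d=\lambda\tau$, where $\tau$ is the trace of $K_{ab}$ on the rest space of $u$. Hence $\tau>0$. Choose an orthonormal basis of this space with $e_1,e_2$ orthogonal to $k$, though not necessarily tangent to the leaf, and put $\tilde h=K_{11}+K_{22}$. The Gauss equation gives
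\begin{equation}
8\pi G\rho_m+\lambda\tau=G_{uu}=\sum_{i<j}\big(K_{ii}K_{jj}-K_{ij}^2\big)\leq\tfrac14\tilde h^2+\tilde h(\tau-\tilde h).
\end{equation}
Therefore
\begin{equation}
(\tilde h-\lambda)\,\tau\geq\tfrac34\tilde h^2+8\pi G\rho_m\geq0 .\label{key}
\end{equation}
Thus $\tilde h\geq\lambda$. Equation (\ref{kkgen}) holds in this basis too and gives $(\tilde h-\lambda)K_{kk}>0$, so $K_{kk}>0$ at the point. In both cases we conclude that
\begin{equation}
K_{kk}>0\quad\text{and}\quad h>\lambda\quad\text{on the whole horizon.}\label{sign}
\end{equation}

This also fixes the direction of evolution. Let $T_h=-\kappa/2\pi$, which agrees with the horizon temperature of Ref.~\cite{LZ} when it is positive. Then $\zeta=2\pi T_h/K_{kk}$. By Equation (\ref{sign}), $Z$ is timelike and future directed wherever $T_h>0$, so increasing $V$ means later time. Where $T_h\leq0$, $Z$ is null or spacelike and points outward, the inside being the side toward which $k$ points.

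We call the horizon \emph{expanding} if $w>0$. This says that at the horizon the brane moves in the direction of $n$, as seen in the inertial frame with time axis $\partial_U+\partial_V$. In an FRW universe it is the condition $\dot a>0$. On an expanding horizon
\begin{equation}
S'=\frac1{4G}\oint(h-\lambda)\,w\,dA>0 .\label{second}
\end{equation}

We now add the matter entropy. Let its current be $su^a$, with $s>0$, $u$ a future unit timelike vector and $\nabla_a(su^a)\geq0$. Put $\omega_k=-u\cdot k>0$ and $\omega_l=-u\cdot l>0$, and define the matter temperature on the horizon by
\begin{equation}
T_{kk}=T_m\,s\,\omega_k^2 .\label{Tm}
\end{equation}
For a perfect fluid without chemical potential this is the Euler relation $\rho_m+p_m=T_ms$. Let $S_m$ be the entropy on a compact spacelike slice of the brane that fills the inside of $\mathcal L_V$. We take a smooth family of such slices with nonnegative lapse. The divergence theorem gives
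\begin{equation}
S_m'=\Pi+\oint s\,(\omega_l-\zeta\omega_k)\,dA ,\label{Sm}
\end{equation}
where $\Pi\geq0$ is the rate of entropy production inside. In the surface term, motion of the boundary along $l$ sweeps entropy in and motion along $k$ leaves it behind. Adding $S'=\oint\phi w\,dA$ and using Equations (\ref{clausius}) and (\ref{Tm}), we obtain
\begin{equation}
(S+S_m)'=\Pi+\oint s\Big[\omega_l+\frac{2\pi\omega_k}{K_{kk}}\big(w\omega_kT_m-T_h\big)\Big]dA .\label{GSL}
\end{equation}
The vector $wk$ plays the part of the Kodama vector, and $w\omega_kT_m$ is the matter temperature redshifted with respect to it. In an FRW universe Equation (\ref{dict}) gives $w\omega_k=1$ and $\omega_l\dot V=\dot r_A/2$. For $T_m=T_h$ and $\Pi=0$, Equation (\ref{GSL}) then reduces to Equation (\ref{rateFRW}).

This is our second result. \emph{Consider an expanding apparent horizon with $T_{kk}>0$. Suppose either that $\lambda\leq0$, which includes $N=5$, or that $N=4$ and one observer at one point of the horizon measures $\rho_m\geq0$ and $\rho_d>0$. Then $S$ increases strictly, and $S+S_m$ increases strictly on every leaf on which $w\omega_kT_m\geq T_h$. No symmetry and no condition on the crossover scale are required.}

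Solutions satisfying these hypotheses are plentiful. Take an FRW solution with $\rho_m>|p_m|$, and deform the embedding (\ref{emb}) near a compact stretch of its horizon by any sufficiently small function of four variables. Equation (\ref{field}) gives a conserved stress tensor that still obeys the dominant energy condition. The horizon persists by the implicit function theorem, and so do the inequalities $T_{kk}>0$, $\rho_d>0$ and $w>0$. For example, rescaling the three components of $\bm X$ by different factors close to one turns the leaves into triaxial ellipsoids.

The Clausius relation and the second law also hold in the curved bulks
\begin{equation}
ds^2=-2B\,dU\,dV+C\,dV^2+\gamma_{ij}(\bm X)\,dX^idX^j ,\label{kundt}
\end{equation}
where $B>0$ and $C$ are arbitrary functions. Take $k=-DV=B^{-1}\partial_U$. The metric induced on a level set of $V$ does not depend on $U$, so $D_Yk$ is parallel to $k$ for every $Y$ tangent to that set. It follows that the bulk curvature component $R(e_A,k,e_A,k)$ vanishes, and that at the horizon $Y(n\cdot k)=K(Y,k)$ for $Y=k,e_A$. Thus Equations (\ref{kkgen}) and (\ref{KAk}) are unchanged. So is Equation (\ref{KAB}), with $b_{AB}$ computed in $\gamma$, because the Koszul formula for vectors tangent to a level set involves only its induced metric. Now measure $A$ and $\mathcal V$ with $\gamma$. Define $w$ as the normal speed of $\sigma_V$, define $\zeta$ by the tangency of $l+\zeta k$ to the horizon, and put $\kappa=-\zeta K_{kk}$. Equations (\ref{kk}), (\ref{clausius}) and (\ref{GSL}) follow as before, and the second result holds provided that $h>\lambda$ at one point.

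For flat $\gamma$ the metrics (\ref{kundt}) include plane-fronted gravitational waves. For hyperbolic $\gamma$ they include anti-de Sitter space, in the form $d\chi^2+\sinh^2\!\chi\,d\Omega^2+\cosh^2\!\chi\,ds^2_{{\rm AdS}_2}$. The warped DGP entropy of Refs.~\cite{SWC,SW} thus extends to horizons without symmetry as well.

\section{The Number of Extra Dimensions}

We now ask whether some other field equation and entropy can do the same for the remaining values of $N$. Any metric theory of gravity assigns a matter stress tensor to a given metric. In particular it does so for the metric of a hypersurface in the flat space (\ref{bulk}). In this section that space is only a device for producing test metrics and their horizons, and Equation (\ref{field}) is not assumed.

Fix an FRW brane $\Sigma_0$ and a point $p_0$ on it at which $H=1/r_0>0$ and $\dot H<0$. Write the null vectors at $p_0$ as $k=\partial_t+\nu$, with $\nu$ a unit spatial vector. Each of them can serve as the constant bulk vector of Section III, and $K_{kk}=-\dot H/H>0$. The spatial translations of (\ref{emb}) are bulk Lorentz transformations, so the corresponding leaf through $p_0$ is the sphere of radius $r_0$ whose center lies in the direction $\nu$. Let $\Sigma$ be close to $\Sigma_0$, in the smooth topology, on a neighborhood of all these spheres, and let $p\in\Sigma$ be close to $p_0$. By the implicit function theorem, every null direction $k$ at $p$ has a nearly round leaf $\mathcal L^k$ through $p$. We denote its projection by $\sigma^k$.

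We make two assumptions.

(i) The entropy $S$ is a functional of closed surfaces $\sigma\subset\mathbb R^3$ near the round sphere of radius $r_0$, invariant under Euclidean motions. Its variation has the form (\ref{phi}), where $\phi$ is a smooth function that depends smoothly on $\sigma$. In particular, for $\sigma$ near the sphere, the first variation of $\phi$ is bounded by a fixed $C^j$ norm of the displacement.

(ii) Every $\Sigma$ near $\Sigma_0$ carries a symmetric tensor $T_{ab}$ for which the Clausius relation $2\pi T_{kk}=\phi K_{kk}$ holds at every $p$ near $p_0$ and for every null $k$ at $p$.

Assumption (i) allows nonlocal functionals, such as any smooth function of the area. Assumption (ii) says nothing about how $T_{ab}$ depends on the geometry. As in Jacobson's argument \cite{Jacobson}, the constraint comes from using all null directions at once. With $k=u+\nu$ for a unit timelike $u$ at $p$, the left side of the Clausius relation is a polynomial of degree at most two in $\nu\in S^2$.

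Displace $\Sigma$ by $\epsilon fn$, where $f$ and its first two derivatives vanish at $p$. The point $p$, the tangent space there and $K_{ab}(p)$ are unchanged. A point of $\mathcal L^k$ moves with velocity $fn+Y$, where $Y$ is tangent to $\Sigma$. It stays in the null hyperplane $(x-p)\cdot k=0$, so $Y\cdot k=0$, and the projection of $Y$ is tangent to $\sigma^k$. The normal displacement of $\sigma^k$ is therefore $\epsilon f$ to first order. Let $\mathcal D_k(\psi)$ be the first variation of $\phi$ at $p$ under a normal displacement $\psi$ of $\sigma^k$. By (i) it is a distribution on the leaf, bounded uniformly in $k$. Polynomials of degree at most two form a finite-dimensional space, so differentiating (ii) with respect to $\epsilon$ shows that
\begin{equation}
Q_f(\nu)=K_{kk}\,\mathcal D_k\big(f|_{\mathcal L^k}\big)\quad\text{is a polynomial of degree at most two on }S^2.\label{poly}
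\end{equation}

We first deduce that $\mathcal D_k$ is supported at $p$. Let $y\neq p$ lie on a leaf $\mathcal L^{k_0}$. The orthogonal projection of the bulk onto $T_p\Sigma$ embeds this leaf, because it does so for $\Sigma_0$ by Equation (\ref{emb}), and embeddings are stable under small deformations. Hence $y-p$ is not parallel to $n(p)$, and $(y-p)\cdot k\neq0$ for some null $k$ at $p$. If $f$ is supported close enough to $y$, it vanishes on $\mathcal L^k$ for an open set of directions. Then $Q_f$ vanishes on an open set, and by Equation (\ref{poly}) it vanishes identically. In particular $\mathcal D_{k_0}(f)=0$. Every function on the leaf supported close to $y$ extends to such an $f$, so $y$ is not in the support of $\mathcal D_{k_0}$. Each $\mathcal D_k$ is thus a finite combination of derivatives at $p$.

Next we show that its order is at most two. Let $M$ be the largest order that occurs as $k$ varies, and suppose that $M\geq3$. For $\xi\in T_p\Sigma$ take $f=[\xi\cdot(x-p)]^M$. Only derivatives of order $M$ contribute, so
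\begin{equation}
Q_f(\nu)=K_{kk}\,P_k(\xi_k).
\end{equation}
Here $\xi_k$ is the orthogonal projection of $\xi$ onto $T_p\mathcal L^k$, and $P_k$ is $M!$ times the symbol of order $M$ of $\mathcal D_k$. It is a homogeneous polynomial of degree $M$ with uniformly bounded coefficients. On $\Sigma_0$, for a unit spatial $\xi$, we have $\xi_k=\xi-(\xi\cdot\nu)\nu$, which has nondegenerate zeros at $\nu=\pm\xi$. For $\Sigma$ near $\Sigma_0$ and for $\xi$ in an open subset of $T_p\Sigma$, the field $\xi_k$ therefore still has two distinct zeros $\nu_\pm$. At both of them $Q_f$ vanishes to order at least three.

On any circle through $\nu_+$ and $\nu_-$, the function $Q_f$ is a trigonometric polynomial of degree at most two with at least six zeros, counted with multiplicity. A nonzero one has at most four. These circles cover the sphere, so $Q_f=0$. Thus $P_k(\xi_k)=0$ for all $k$ and an open set of $\xi$, which forces $P_k=0$ for all $k$. This contradicts the choice of $M$.

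The conclusion applies to every surface $\sigma$ near the sphere and to every point on it. Indeed, choose the coordinates (\ref{bulk}) so that $p_0$ lies on a leaf of $k=\partial_U$, and move $\sigma$ rigidly so that the given point is near the projection of $p_0$. Take a diffeomorphism $\Phi$ of $\mathbb R^3$, close to the identity, that maps the sphere onto $\sigma$. The map $(U,V,\bm X)\mapsto(U,V,\Phi(\bm X))$ preserves $k$ and $V$. It therefore sends $\Sigma_0$ to a nearby brane with a leaf that projects onto $\sigma$.

So the value of $\phi$ at a point is stationary under every displacement that vanishes there together with its first two derivatives. If two surfaces near the sphere agree to second order at a point, linear interpolation between their radial functions shows that they have the same $\phi$ there. Euclidean invariance then gives
\begin{equation}
\phi=F(b_{AB})
\end{equation}
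for a smooth, rotation-invariant function $F$ defined near $\delta_{AB}/r_0$.

It remains to use the fact that $\phi$ is a gradient. This last step is of the kind familiar from Lovelock's theorem \cite{Lovelock}. Put $F^{AB}=\partial F/\partial b_{AB}$. Under a normal displacement $\psi$,
\begin{equation}
\delta\phi=-F^{AB}\big(\nabla_A\nabla_B\psi+b_{AC}b^C{}_B\,\psi\big),\qquad \delta(dA)=h\psi\,dA .
\end{equation}
Equality of the mixed second derivatives of $S$ along $\epsilon_1\psi_1+\epsilon_2\psi_2$ requires
\begin{equation}
0=\oint F^{AB}\big(\psi_1\nabla_A\nabla_B\psi_2-\psi_2\nabla_A\nabla_B\psi_1\big)dA=-\oint\nabla_AF^{AB}\big(\psi_1\nabla_B\psi_2-\psi_2\nabla_B\psi_1\big)dA .
\end{equation}
Setting $\psi_2=\eta\psi_1$, with $\psi_1$ and $\eta$ arbitrary, we find $\nabla_AF^{AB}=0$. By the Codazzi equation $\nabla_Cb_{AB}$ is totally symmetric. Its four components at a point can be given any small values, independently of $b_{AB}$. Write $(x,y,z)=(b_{11},b_{22},b_{12})$, so that $F^{11}=F_x$, $F^{22}=F_y$ and $F^{12}=F_z/2$. The coefficients of the four components in $\nabla_AF^{AB}$ must vanish, which gives
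\begin{equation}
F_{xx}=F_{yy}=F_{xz}=F_{yz}=0,\qquad F_{zz}=-2F_{xy}.
\end{equation}
All first derivatives of $F_{xy}$ then vanish. Hence $F$ is a constant multiple of $xy-z^2$ plus an affine function, and rotation invariance leaves $\phi=c_0+c_1h+c_2\mathcal K$. By Equation (\ref{var}),
\begin{equation}
S=c_0\mathcal V+c_1A+\frac{c_2}{2}\oint h\,dA+{\rm const}.\label{rigid}
\end{equation}

Conversely, every such functional satisfies (i) and (ii). The quantities $K_{kk}$ and $hK_{kk}=G_{kk}$ are components of tensors. By Equation (\ref{KAk}), $\mathcal KK_{kk}$ is the determinant of $K_{ab}$ on the span of $e_1,e_2,k$. Up to sign, this is the $kk$ component of the cofactor tensor of $K_{ab}$.

On a round sphere of radius $r_A$, Equation (\ref{rigid}) gives
\begin{equation}
S=4\pi\big(\tfrac13c_0r_A^3+c_1r_A^2+c_2r_A\big)+{\rm const}.\label{cubic}
\end{equation}
For $N>3$ the entropy (\ref{SFRW}) has this form on an interval only if $N-1=3$ or the factor $N-5$ vanishes. We have reached our third result. \emph{The entropies that satisfy (i) and (ii) are exactly those of Equation (\ref{rigid}). In particular, the entropy (\ref{SFRW}) has such an extension if and only if $N=4$ or $N=5$, and the extension is then given by Equation (\ref{SE}).}

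In these two cases (ii) fixes $T_{kk}$ for all null $k$, and so it fixes $T_{ab}$ up to a multiple of $g_{ab}$. If matter is conserved, that multiple is constant. On the metrics considered here, Equation (\ref{field}) is therefore the only covariant completion of the model compatible with (i) and (ii).

\section{Discussions and Conclusion}

We have extended the unified first law and the generalized second law of the modified holographic model to horizons without symmetry, and we have determined the bulk dimensions for which such an extension exists. Four points deserve comment.

First, one extra dimension poses no problem for the second law in a flat bulk. In FRW universes this follows from Equation (\ref{fbound}), and without symmetry from the inequality (\ref{key}). The negative correction to the area law cannot make the entropy negative either. A closed embedded surface with $h>0$ obeys the Heintze--Karcher inequality $3\mathcal V\leq\oint(2/h)\,dA$ \cite{Ros}. With $h>\lambda>0$ this gives $\lambda\mathcal V<2A/3$, so every leaf covered by our second result has $S>A/12G$.

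Second, thermodynamics does depend on the number of extra dimensions, as Li and Zhang anticipated, but the dependence lies in the first law. With three or more extra dimensions, the entropy (\ref{SFRW}) has no extension obeying (i) and (ii), even to arbitrarily small deformations of the sphere. The same is true for non-integer $N$. The two surviving values are those that Gong and Li retained on particle physics grounds \cite{GL}.

Third, the classification is independent of the model. For example, an entropy equal to a constant times $A^\delta$ on spheres, with $\delta>0$, can be extended only for $\delta=1/2$, $1$ or $3/2$. The functionals in Equation (\ref{rigid}) are those of Hadwiger's theorem \cite{Hadwiger}, which assumes additivity. Here neither additivity nor locality is assumed, and both follow from the Clausius relation.

Fourth, the results have definite limits. The laws of Sections III and IV are proved on the horizons (\ref{hor}), not on all marginal tubes. The bulk is flat, or of the form (\ref{kundt}) for the Clausius relation and the second law. The stress tensors of such branes are in general anisotropic, and a prescribed inhomogeneous fluid will usually excite bulk curvature outside this class. Some condition on the bulk is needed for the monotonicity of $(A-\lambda\mathcal V)/4G$. With a bulk mass parameter $\mathcal C$, the $N=4$ Friedmann equation becomes $H^2-m\sqrt{H^2-\mathcal C/a^4}=8\pi G\rho_m/3$ \cite{Deffayet}. For $\rho_m=0$ and $\mathcal C>0$ it has the solution
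\begin{equation}
H^2=\frac{m^2}{2}\left(1+\sqrt{1-\frac{4\mathcal C}{m^2a^4}}\right).
\end{equation}
Here $H>m/2$ and $H$ grows with $a$, so the entropy (\ref{SFRW}) decreases. This persists over a finite time if a little dust is added. Our results also do not address the ghost of the self-accelerating branch \cite{ghost}. Finally, the exclusion of other $N$ concerns equilibrium entropies determined by the geometry of a leaf. It leaves open descriptions with additional fields or with internal entropy production \cite{EGJ}.

\end{document}
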